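\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{The Efficiency Frontier for Sensitive Questions\\ with Inattentive Respondents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Indirect questions such as the crosswise model protect respondents by adding noise, and inattentive respondents add more. We determine the best asymptotic precision that any design can reach at a given privacy level $\varepsilon$ and attentive share $\gamma$. Designs may use any answer format, adapt to earlier answers, and rely on dependent secret instructions, provided that each respondent stays protected when all the others collude with the analyst. One simple family is optimal: deal instructions independently and publish a noisy count of them. For a binary trait we find the efficiency bound in closed form. Forced response is optimal with two answer options. A geometric item count is optimal overall, and it needs neither an anchor question nor knowledge of $\gamma$. In every parametric model for a finite-valued trait, the optimal variance lies between $1-\gamma$ and $1-\gamma e^{-\varepsilon}$ times the optimum under independent randomization. This lower bound holds for every one-round differentially private protocol with arbitrary shared randomness.
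\end{abstract}

\section{Introduction}

Surveys on corruption, vote buying, and prejudice often ask their questions indirectly, so that no single answer reveals a sensitive trait. Researchers pay for this protection twice. The protective noise inflates the variance (Blair, Coppock, and Moor 2020), and the added complexity leads many people to answer at random (H\"oglinger and Diekmann 2017; Walzenbach and Hinz 2019). Atsusaka and Stevenson (2020) use an anchor question to correct the crosswise model for random answers, at a further cost in variance. They leave open how that model compares with other techniques and how to handle inattention in other formats. Behind both questions lies a more basic one. Given the protection that respondents are owed and the attention that they pay, how precise can a survey be, and which design gets there?

There is a classical answer when each respondent randomizes on her own. Let $\pi$ be the prevalence, let $\gamma$ be the attentive share, and require that an answer change the odds of having the trait by a factor of at most $e^\varepsilon$. Warner's (1965) design, which is equivalent to the crosswise model, is then optimal (Kairouz, Oh, and Viswanath 2016). Even if every inattentive respondent could be identified, the best variance, scaled by the sample size, would be
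\begin{equation}\label{eq:classical}
\frac{\sigma^2+\omega}{\gamma},\qquad \sigma^2=\pi(1-\pi),\quad \omega=\frac{e^\varepsilon}{(e^\varepsilon-1)^2}.
\end{equation}
The term $\omega$ is the cost of privacy, and it usually dwarfs $\sigma^2$.

In this article, we solve the design problem without requiring independent randomization, while keeping the same guarantee for each respondent. The optimum is
\begin{equation}\label{eq:headline}
\frac{\sigma^2+\vartheta\,(1-\gamma)\,\omega}{\gamma},\qquad 1\le\vartheta\le2,
\end{equation}
with $\vartheta$ given explicitly by Theorem 3. To first order, then, privacy is costly only to the extent that respondents are inattentive. The optimal designs need one new ingredient: a dealer who hands out secret instructions, publishes a noisy count of them, and never sees an answer.

It is known that dependent noise can improve on independent noise (Section 2.2). Our contributions are lower bounds that cover all designs and all estimators, together with the designs that meet them. We obtain (1) an exact description of the attainable Fisher information in any parametric model for a finite-valued trait; (2) the optimal design and its variance for a two-option question, with known or unknown attention; (3) the optimal design and its variance over all answer formats; and (4) a proof that the factor $1-\gamma$ is unavoidable for one-round protocols, even under ordinary differential privacy.

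Section 2 reviews existing designs. Section 3 presents the framework and the three main theorems, and Section 4 evaluates the bounds numerically. Section 5 extends the lower bounds to the weaker privacy guarantee, and Section 6 offers practical suggestions. All proofs are in the Appendix.

\section{Strengths and Limits of Existing Designs}

\subsection{The Crosswise Model and Forced Response}

In the crosswise model (Yu, Tian, and Tang 2008), an innocuous private fact with probability $p<1/2$ decides whether the respondent reports her trait or its reverse. The privacy level is $\varepsilon=\log\{(1-p)/p\}$. Throughout, we write
\[
\rho=e^{-\varepsilon},\qquad a=\frac{1-\rho}{1+\rho},\qquad \delta=1-\gamma,\qquad m=2\pi-1,\qquad U^2=\frac{1-\gamma^2}{4\gamma^2},
\]
so that $a=1-2p$. If inattentive respondents flip a coin and $\gamma$ is known, the crosswise estimator has scaled variance
\begin{equation}\label{eq:CM}
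V_{CM}=\sigma^2+\omega+U^2/a^2 .
\end{equation}
In practice $\gamma$ is estimated from a second question with a known answer (Atsusaka and Stevenson 2020; Sayed et al.\ 2024).

Forced response (Boruch 1971) reaches the same response probabilities by another route. Each respondent privately receives one of three cards.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}\sf\small
\textbf{Open your sealed card and follow its instruction.}\\[4pt]
Truth card (probability $a$): Choose BLUE if you have ever sold your vote, and RED otherwise.\\
Yes card (probability $(1-a)/2$): Choose BLUE.\\
No card (probability $(1-a)/2$): Choose RED.
\end{minipage}}
\end{center}

Much of the variance here comes from not knowing how many cards of each kind were dealt. Those counts carry no information about anyone's trait. Once slightly blurred, they also say almost nothing about any one card, so they can be published and used as control variates. They cannot remove all the noise, because the analyst does not know which cards went to people who ignored them. Our theorems show that the remaining noise cannot be removed by any other method.

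\subsection{Earlier Work on Dependent Randomization}

Drawing a randomizing device without replacement goes back at least to Kim and Flueck (1978). Three recent studies are closest to ours. Zheng et al.\ (2025) correlate randomized responses within secret pairs. Pathegama et al.\ (2026) show that correlated additive noise can match the accuracy of a trusted curator when every user participates. They also observe that the guarantee survives disclosure of everyone else's noise. Our tally is a discrete relative of their construction, which likewise gives up a vanishing part of the privacy budget. Vithana et al.\ (2024) allow dropouts and obtain an error proportional to the dropout rate. Their converse concerns additive Gaussian noise and linear decoders.

These results leave open whether non-additive instructions, coded answers, or nonlinear estimators could do much better when some answers are missing or random. To our knowledge, no earlier lower bound covers such designs, and no optimal design was known.

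\section{The Proposed Methodology}

\subsection{The Setup}

Respondents $i=1,\dots,n$ have independent traits $Z_i$ in a finite set $\Z$. Their common mass function $\mu_\theta$ is positive and continuously differentiable in $\theta\in\mathbb R^d$. The leading case is a binary trait with $0<\pi<1/2$. We fix $\varepsilon>0$ and $0<\gamma<1$. If $\gamma$ is unknown, it is a component of $\theta$.

A \emph{format} is a set $\Y$ of $k<\infty$ answer options. A \emph{card} is a map $c:\Z\to\Y$, which tells a person with trait $z$ to answer $c(z)$. Every randomized way of answering is a random card. A distribution $\nu$ on cards is \emph{private} if the probabilities $Q_z(y)=\nu\{c:c(z)=y\}$ satisfy
\[
Q_z(y)\le e^\varepsilon Q_{z'}(y)\qquad\text{for all }y,z,z'.
\]
This is $\varepsilon$-local differential privacy.

A \emph{design} consists of public information $W$ and secrets $R_1,\dots,R_n$. Respondent $i$'s card $C_i$ is a fixed function of $W$, $R_i$, and the earlier recorded answers $Y_{<i}$. The design is \emph{non-adaptive} if the cards do not depend on earlier answers. The intended answer is $Y_i^*=C_i(Z_i)$, and the analyst observes $(W,Y_1,\dots,Y_n)$.

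\medskip\noindent\textbf{Assumption 1 (Blind Dealing).} \textit{The vector $(W,R_1,\dots,R_n)$ has a known, arbitrary distribution and is independent of the traits.}

\medskip\noindent\textbf{Assumption 2 (Independent Attention).} \textit{The attention indicators $T_i$ are independent Bernoulli$(\gamma)$ variables, independent of the traits and of $(W,R)$. If $T_i=1$, then $Y_i=Y_i^*$.}\footnote{If attention is associated with the trait, the data have the same distribution with $\mu_\theta$ replaced by the trait distribution among attentive people. All results then refer to that distribution.}

\medskip\noindent\textbf{Assumption 3 (Random Pick).} \textit{If $T_i=0$, then $Y_i$ is uniform on $\Y$, independently of everything else.}

\medskip
We also consider \emph{flagged} inattention, in which $Y_i$ is a special symbol $\perp$ whenever $T_i=0$. This is the dropout model. It is at least as informative as Assumption 3, since the analyst can replace each $\perp$ by a random pick.

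\medskip\noindent\textbf{Definition (Full Protection).} \textit{A design is fully protecting if, for every $i$, the conditional distribution of $C_i$ given $(W,R_{-i},Y_{<i})$ is almost surely private.}

\medskip
A fully protected respondent thus has the usual local guarantee against an analyst who knows all the other secrets and traits. Every classical $\varepsilon$-private design is fully protecting.

Let $I_n$ be the Fisher information in the observed data, and write $A\preceq B$ if $B-A$ is positive semidefinite. For a binary trait, the \emph{efficiency bound} of a class of designs at $\theta$ is
\[
\inf\ \limsup_{n\to\infty}\ n\sup_{|\theta'-\theta|\le n^{-1/4}}\E_{\theta'}(\widehat\pi-\pi')^2,
\]
where the infimum runs over all sequences of designs in the class and all estimators.

\subsection{Tallied Designs}

Given a private $\nu$, the \emph{tallied design} has three steps. Put $\eta=n^{-1/3}$ and $L=2k/\{(1-\rho)\eta\}$.
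\begin{enumerate}
\item Let $\nu_n$ be the mixture of $\nu$, with weight $1-\eta$, and a uniformly chosen constant card.
\item Deal the cards $C_i$ independently from $\nu_n$, in secret.
\item For each card $c$ in the support of $\nu_n$, publish $N_c=\#\{i:C_i=c\}+\text{Laplace}(L)$, with independent noise terms.
\end{enumerate}

To describe its precision, consider one respondent with card $C\sim\nu$ and recorded answer $Y$. For a real function $u$ of the answer, define
\[
b_\nu(u)=\nabla_\theta\,\E u(Y),\qquad s_\nu(u)=\E\,\V\{u(Y)\mid C\}.
\]
The \emph{within-card information} is the symmetric matrix $J_\nu$ such that
\begin{equation}\label{eq:J}
t^\top J_\nu t=\sup_u\{2t^\top b_\nu(u)-s_\nu(u)\}\qquad\text{for all }t\in\mathbb R^d.
\end{equation}
Replacing $s_\nu(u)$ by the full variance of $u(Y)$ would give the ordinary Fisher information. Let $\mathcal J$ be the closed convex hull of the matrices $J_\nu$ with $\nu$ private.

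\begin{theorem}[Tallied designs are optimal]
Fix $\theta$ and a format, with random or flagged inattention.

(a) Every fully protecting design, adaptive or not, satisfies $I_n\preceq nJ$ for some $J\in\mathcal J$.

(b) Tallied designs are fully protecting. For every $J\in\mathcal J$ and $\zeta>0$, splitting the sample into finitely many independent tallied groups gives $I_n\succeq n(J-\zeta\,\mathrm{Id})$ for all large $n$.
\end{theorem}

The theorem reduces a search over joint instructions for $n$ people to a problem about one person. It applies to categorical traits, to batteries of sensitive items, and to unknown attention. We now solve the reduced problem for a binary trait.

\subsection{The Best Two-Option Question}

\begin{theorem}[Two options]
Consider a binary trait, $k=2$, and Assumptions 1--3. The efficiency bound of fully protecting designs is
\[
V_2=\frac{\sigma^2}{a}+\frac{U^2}{a^2}\quad\text{if $\gamma$ is known},\qquad
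V_2^{\rm un}=\big(\sqrt{V_2}+|m|U\big)^2\quad\text{if $\gamma$ is unknown}.
\]
Tallied forced response attains $V_2$. It attains $V_2^{\rm un}$ when combined with a check group that receives only Yes cards, with main and check groups in the ratio $\sqrt{V_2}:|m|U$.
\end{theorem}

Code the answers as $\pm1$, and let $\widehat\gamma$ be the mean answer in the check group, or $\gamma$ itself if it is known. The efficient estimator is
\begin{equation}\label{eq:est}
\widehat\pi=\frac12+\frac{\widehat\gamma^{-1}\sum_{i\in\text{main}}Y_i-N_{\rm yes}+N_{\rm no}}{2N_{\rm truth}},
\end{equation}
truncated to $[0,1]$. Comparing with Equation (\ref{eq:CM}) gives
\[
V_{CM}-V_2=\Big(\frac1a-1\Big)\Big(\frac{1+a}{4a}-\sigma^2\Big)>0 .
\]
The crosswise model is therefore inefficient at every prevalence, privacy level, and attention rate. Tallying its cards does not close the gap, since that gives $(\sigma^2+U^2)/a^2$. Two techniques with identical response probabilities cease to be equivalent once a tally is available.

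\subsection{The Best Question in Any Format}

In a \emph{geometric item count}, the card carries an integer $j$, drawn with probability $a\rho^{|j|}$. The respondent reports $j+Z_i$, clipped to $\{1-M,\dots,M\}$.\footnote{This is the geometric mechanism of Ghosh, Roughgarden, and Sundararajan (2012), who prove its optimality for a different problem, the release of a count by a trusted curator. For $M=1$ it is forced response.} The format also lists \emph{decoy} options to which these cards never lead.

Put $\alpha_0=1-\pi+\pi\rho$ and $\alpha_1=\pi+(1-\pi)\rho$. For $j=0,1$, let $t_j$ be the unique root in $(0,1)$ of
\begin{equation}\label{eq:root}
\gamma\sigma^2(1-t)(1-\rho t)=\delta\alpha_j t .
\end{equation}

\begin{theorem}[Any format]
For a binary trait, the efficiency bound of fully protecting designs over all finite formats is
\begin{equation}\label{eq:Vinf}
V_\infty=\frac{1-\gamma}{\gamma}\,(\sigma^2+\omega)+\frac{\sigma^2}{a}\,\Gamma,\qquad
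\Gamma=\frac{(1-\rho t_0)(1-\rho t_1)}{1-\rho^2t_0t_1}.
\end{equation}
The bound is the same whether $\gamma$ is known or unknown, and whether inattention is random or flagged. The tallied geometric item count approaches it as the number of decoys and then $M$ grow. Moreover,
\[
\frac{\sigma^2+\delta\omega}{\gamma}\le V_\infty\le\frac{\sigma^2+2\delta\omega}{\gamma}.
\]
\end{theorem}

The last display is Equation (\ref{eq:headline}). The optimal cards depend only on $\varepsilon$, so one design serves every prevalence and attention rate. Attention is measured by the decoys within the sensitive question itself. No anchor question is asked, and no assumption linking attention across questions is needed.

\section{Numerical Studies}

Table 1 evaluates the formulas at $\pi=0.1$ and $p=1/4$, so that $\varepsilon=\log3$. The entries are asymptotic variances, not simulation results. Rows 1 and 6 are derived in Appendix B.4.

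\begin{table}[h]\centering\small
\begin{tabular}{llcccc}\hline
 & Design & $\gamma$ known? & $\gamma=0.9$ & $\gamma=0.8$ & $\gamma=0.7$\\\hline
1 & Crosswise with anchor question ($p'=p$) & no & 1.67 & 2.16 & 2.89\\
2 & Crosswise, $V_{CM}$ & yes & 1.07 & 1.40 & 1.88\\
3 & Best classical design, inattention flagged & no & 0.93 & 1.05 & 1.20\\
4 & Best two-option design, $V_2^{\rm un}$ & no & 0.70 & 1.35 & 2.29\\
5 & Best two-option design, $V_2$ & yes & 0.41 & 0.74 & 1.22\\
6 & Tallied forced response with two decoys & no & 0.35 & 0.60 & 0.94\\
7 & Best design in any format, $V_\infty$ & no & 0.22 & 0.35 & 0.51\\
8 & No privacy, inattention flagged & no & 0.10 & 0.11 & 0.13\\\hline
\end{tabular}
\caption{\textbf{Scaled Variances at Equal Privacy.} \textit{Note}: Required sample sizes are proportional to the entries. Row 3 is Equation (\ref{eq:classical}). Row 8 is a benchmark without protection.}
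\end{table}

With 20\% inattention, the anchor-corrected crosswise model needs about six times as many respondents as the optimal design. Rows 3 and 7 show that the tally contributes a factor of three beyond perfect detection of inattention. A single question with four options already realizes much of the total gain.

The limits are approached slowly, because the tally adds a term of order $n^{-1/3}$. For example, forced response with truth probability $a_0$ and Laplace scale $L$ is fully protecting if $a_0/(1-a_0)=e^{-2/L}a/(1-a)$. For known $\gamma$, Appendix A.2 then gives the finite-sample bound
\[
n/I_n\le\{U^2+\sigma^2a_0+L^2(2+m^2)/(2n)\}/a_0^2 .
\]
At $\gamma=0.8$ this equals 1.15 for $(n,L)=(2000,7)$ and 0.91 for $(n,L)=(20000,15)$. The crosswise value is 1.40, and the limit is 0.74.

\section{Extensions of the Efficiency Bound}

One might hope to do better by giving up protection against collusion, as secret-sharing protocols do. Call a non-adaptive design \emph{weakly protecting} if changing one trait changes the probability of any event concerning $(W,Y_1^*,\dots,Y_n^*)$ by a factor of at most $e^\varepsilon$. This is ordinary differential privacy for a one-round protocol with arbitrary shared randomness. It includes all non-adaptive fully protecting designs.

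\subsection{The Cost of Inattention in Any Model}

Let $\gamma$ be known, and let $I_0$ be the Fisher information in one unprotected trait, assumed nonsingular. Let $\mathcal K$ be the set of Fisher information matrices of $\varepsilon$-locally private channels on $\Z$. Under flagged inattention, a classical design has information $n\gamma K$ with $K\in\mathcal K$. For a positive semidefinite weight matrix $\Lambda$, define
\[
V_{\rm cl}=\inf_{K\in\mathcal K}\operatorname{tr}\{\Lambda(\gamma K)^{-1}\},\qquad V^*=\inf\ n\operatorname{tr}(\Lambda I_n^{-1}).
\]
Both infima are over nonsingular matrices. The second runs over all $n$, all formats, and all weakly protecting designs with flagged inattention.

\begin{theorem}[Inattention sets the cost of privacy]
For every weakly protecting design with nonsingular $I_n$, under random or flagged inattention, there is a $K\in\mathcal K$ such that
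\begin{equation}\label{eq:weak}
nI_n^{-1}\succeq I_0^{-1}+\frac{1-\gamma}{\gamma}K^{-1}.
\end{equation}
Furthermore,
\[
\operatorname{tr}(\Lambda I_0^{-1})+(1-\gamma)V_{\rm cl}\ \le\ V^*\ \le\ (1-\gamma e^{-\varepsilon})V_{\rm cl},
\]
and fully protecting tallied designs achieve the upper bound in the limit.
\end{theorem}

As $\varepsilon\to0$, the ratio $V^*/V_{\rm cl}$ therefore tends to the inattention rate in every model. For pure privacy and sampled traits, the proportionality that Vithana et al.\ (2024) found for Gaussian noise is forced on all one-round protocols. For a binary trait, $K\le1/(\sigma^2+\omega)$, so Equation (\ref{eq:headline}) holds for weakly protecting designs as well, with some $\vartheta\in[1,2]$.\footnote{The theorem does not cover protocols that use a later round to remove the masks of users who dropped out, such as that of Bonawitz et al.\ (2017).}

\subsection{Exact Constants under Weak Protection}

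Let $\tau^2$ be the largest value of $\V\{\E[u(Y)\mid Z]\}/\V\{u(Y)\}$ over all fixed cards and all $u$ for which the denominator is positive.

\begin{theorem}[Protection against collusion can be free]
If $\tau^2\le1/2$, then Theorem 1(a) holds for all weakly protecting designs. In particular, the efficiency bounds of this class equal those in Theorem 2 when $\gamma^2(1+4\sigma^2)<1$, and equal $V_\infty$ over all formats when $\gamma<1/2$.
\end{theorem}

At $\pi=0.1$, the first condition covers all inattention rates of 15\% or more. Outside the stated ranges, we do not know the exact constants under weak protection. Theorems 1--3 have no such restriction.

\section{Concluding Remarks and Practical Suggestions}

The noise in indirect questions has two parts. One comes from uncertainty about which instructions were dealt, and a public tally removes it at no first-order cost in privacy. The other remains however the instructions are coordinated. We have computed this remainder exactly and found the designs that leave nothing else.

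Three suggestions follow. First, when a dealer is available, researchers should prefer forced response or a geometric item count to the crosswise model. Second, they should add decoy options and list the options in random order. The latter delivers Assumption 3 when inattentive people choose by position. Third, they should treat attention as a determinant of precision as well as of bias, since halving inattention roughly halves the unavoidable cost of privacy.

These recommendations have limits. The dealer must be trusted not to disclose individual cards, which classical designs do not require. Assumption 2 fails if people selectively refuse certain cards, a familiar concern with forced response. Finally, the optimal size of the check group in Theorem 2 depends on the parameters and must be set from prior information or a pilot. Optimal designs for strategic respondents and for small samples remain open problems.

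\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Atsusaka, Y., and R. T. Stevenson. 2020. ``A Bias-Corrected Estimator for the Crosswise Model with Inattentive Respondents.'' arXiv:2010.16129.

Balle, B., J. Bell, A. Gasc\'on, and K. Nissim. 2019. ``The Privacy Blanket of the Shuffle Model.'' \emph{CRYPTO}.

Blair, G., A. Coppock, and M. Moor. 2020. ``When to Worry about Sensitivity Bias.'' \emph{American Political Science Review} 114.

Bonawitz, K., et al. 2017. ``Practical Secure Aggregation for Privacy-Preserving Machine Learning.'' \emph{ACM CCS}.

Boruch, R. F. 1971. ``Assuring Confidentiality of Responses in Social Research.'' \emph{The American Sociologist} 6.

Cai, T. T., Y. Wang, and L. Zhang. 2023. ``Score Attack: A Lower Bound Technique for Optimal Differentially Private Learning.'' Preprint.

Efron, B., and C. Stein. 1981. ``The Jackknife Estimate of Variance.'' \emph{Annals of Statistics} 9.

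Ghosh, A., T. Roughgarden, and M. Sundararajan. 2012. ``Universally Utility-Maximizing Privacy Mechanisms.'' \emph{SIAM Journal on Computing} 41.

Gill, R. D., and B. Y. Levit. 1995. ``Applications of the van Trees Inequality.'' \emph{Bernoulli} 1.

H\"oglinger, M., and A. Diekmann. 2017. ``Uncovering a Blind Spot in Sensitive Question Research.'' \emph{Political Analysis} 25.

Kairouz, P., S. Oh, and P. Viswanath. 2016. ``Extremal Mechanisms for Local Differential Privacy.'' \emph{Journal of Machine Learning Research} 17.

Kim, J.-I., and J. A. Flueck. 1978. ``Modifications of the Randomized Response Technique for Sampling without Replacement.'' \emph{ASA Proceedings, Survey Research Methods}.

Pathegama, M., S. Avasarala, V. R. Cadambe, and J. Ziani. 2026. ``Local Differential Privacy with Correlated Noise Achieves Central-DP Optimal Cost.'' arXiv:2605.30476.

Sayed, K. H. A., M. J. L. F. Cruyff, A. Petr\'oczi, and P. G. M. van der Heijden. 2024. ``The Extended Crosswise Model Adjusted for Random Answering.'' Preprint.

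Vithana, S., V. R. Cadambe, F. P. Calmon, and H. Jeong. 2024. ``Correlated Privacy Mechanisms for Differentially Private Distributed Mean Estimation.'' arXiv:2407.03289.

Walzenbach, S., and T. Hinz. 2019. ``Pouring Water into Wine.'' \emph{Survey Methods: Insights from the Field}.

Warner, S. L. 1965. ``Randomized Response.'' \emph{Journal of the American Statistical Association} 60.

Yu, J.-W., G.-L. Tian, and M.-L. Tang. 2008. ``Two New Models for Survey Sampling with Sensitive Characteristic.'' \emph{Metrika} 67.

Zheng, Y., S. R. Seeam, Y. Hu, R. Zhang, and Y. Zhang. 2025. ``Locally Differentially Private Frequency Estimation via Joint Randomized Response.'' arXiv:2505.10349.
\par}

\appendix
\numberwithin{equation}{section}
\section{Derivations for Tallied Designs}

Let $q_\theta(y\mid c)$ be the distribution of the recorded answer given the card, and put $\ell(y\mid c)=\nabla_\theta\log q_\theta(y\mid c)$. The support of $q_\theta$ does not depend on $\theta$. We have $b_\nu(u)=\E[u(Y)\ell(Y\mid C)]$ and $\E[\ell\mid C]=0$. Hence $(t^\top b_\nu(u))^2\le s_\nu(u)\,\E(t^\top\ell)^2$.

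Viewing $u$ as a vector, write $b_\nu(u)=B^\top u$ and $s_\nu(u)=u^\top\Sigma u$. The last inequality shows that the columns of $B$ lie in the range of $\Sigma$. Thus $J_\nu=B^\top\Sigma^+B$ is well defined and uniformly bounded, and $u_t=\Sigma^+Bt$ attains the supremum in (\ref{eq:J}).

\subsection{Proof of Theorem 1(a)}

Fix $t$. Let $F=F(W,Y)$ be $t^\top$ times the score of the observed data, set to zero where the likelihood vanishes. If $R$ were also observed, the score would be $\sum_i\ell_i$ with $\ell_i=\ell(Y_i\mid C_i)$. The observed score is the conditional expectation of this sum given $(W,Y)$, so
\begin{equation}\label{eq:score}
t^\top I_nt=2\sum_i\E[F\,t^\top\ell_i]-\V(F).
\end{equation}

Let $\mathcal F_i$ be generated by $(W,R,Y_{\le i})$, and put $H_i=(W,R_{-i},Y_{<i})$. Define
\[
u_i(y)=\sum_{y_{>i}}F(W,Y_{<i},y,y_{>i})\prod_{j>i}q_\theta(y_j\mid c_j),
\]
where $c_j$ is the card that respondent $j$ would use after the history $(Y_{<i},y,y_{i+1},\dots,y_{j-1})$. Then $\E[F\mid\mathcal F_i]=u_i(Y_i)$. The key point is that the function $u_i$ is determined by $H_i$ and does not involve $R_i$.

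Let $\nu_i$ be the distribution of $C_i$ given $H_i$. It is private by full protection. Given $H_i$, the pair $(C_i,Y_i)$ is distributed as for a single respondent with card distribution $\nu_i$. Therefore $\E[F\ell_i]=\E\,b_{\nu_i}(u_i)$. Orthogonality of martingale increments gives
\[
\V(F)\ge\sum_i\E\,\V\{u_i(Y_i)\mid\mathcal F_{i-1}\}=\sum_i\E\,s_{\nu_i}(u_i).
\]
Substituting into (\ref{eq:score}) and using (\ref{eq:J}), we obtain $t^\top I_nt\le\sum_it^\top(\E J_{\nu_i})t$. The matrix $n^{-1}\sum_i\E J_{\nu_i}$ belongs to $\mathcal J$ and does not depend on $t$. \qed

\subsection{Proof of Theorem 1(b)}

\emph{Protection.} Under $\nu_n$, the answer probabilities are $(1-\eta)Q_z(y)+\eta/k$. The ratio of these probabilities for two traits is at most
\[
e^\varepsilon-(e^\varepsilon-1)\eta/k\le\exp\{\varepsilon-(1-\rho)\eta/k\}=e^{\varepsilon-2/L}.
\]
Given $N$ and $C_{-i}$, the probability that $C_i=c$ is proportional to $\nu_n(c)w(c)$, where $w$ is the Laplace likelihood. Changing $c$ changes two counts by one each, so $w(c)/w(c')\le e^{2/L}$. The conditional ratios are thus at most $e^\varepsilon$. Earlier answers add no information about $C_i$ once $C_{-i}$ is given.

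For the forced-response design in Section 4, the same argument bounds the ratio by $1+2e^{2/L}a_0/(1-a_0)=e^\varepsilon$.

\emph{Information.} Let $\bar u(c)=\E[u(Y)\mid C=c]$, evaluated at the fixed $\theta$, and put
\[
F=\sum_iu(Y_i)-\sum_c\{N_c-n\nu_n(c)\}\bar u(c).
\]
The second sum has mean zero under every parameter value. Hence
\[
\nabla_\theta\E F=nb_{\nu_n}(u),\qquad \V(F)=ns_{\nu_n}(u)+2L^2\sum_c\bar u(c)^2 .
\]
By Cauchy--Schwarz, $t^\top I_nt\ge2t^\top\nabla_\theta\E F-\V(F)$. Take $u=u_t$. Since $\nu_n\to\nu$ and $L^2=o(n)$, the right side is $n\,t^\top J_\nu t-o(n)$, uniformly over unit vectors $t$. Information adds over independent groups, and finite convex combinations are dense in $\mathcal J$. This proves (b). Taking $u$ to be a multiple of the $\pm1$ answer gives the finite-sample bound in Section 4. \qed

\subsection{From Information to Risk}

\emph{Lower bounds.} Consider a segment $\theta+xt$ with $|x|\le h$, where the $\pi$-component of $t$ is one. The van Trees inequality with a cosine-squared prior (Gill and Levit 1995) gives, for every estimator,
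\[
\sup_{|x|\le h}\E_{\theta+xt}(\widehat\pi-\pi-x)^2\ge\Big\{\sup_{|x|\le h}t^\top I_n(\theta+xt)t+10/h^2\Big\}^{-1}.
\]
Take $h=n^{-1/4}/|t|$. If every design in a class satisfies $t^\top I_nt\le n/V$ near $\theta$, for a continuous function $V$, then the efficiency bound is at least $V(\theta)$.

\emph{Estimators.} Consider a tallied design for a binary trait under Assumption 3. Let $d_y$ be the unit vector of option $y$ minus the uniform probability vector. With $\beta=(\gamma(1-\pi),\gamma\pi)^\top$, we have $\E[d_Y\mid C]=\beta_0d_{C(0)}+\beta_1d_{C(1)}$.

Put $\bar D=n^{-1}\sum_id_{Y_i}$. Let $\widehat A$ be the matrix with columns $n^{-1}\sum_cN_cd_{c(z)}$, $z=0,1$, and let $A$ be its limit. The residual $e=\bar D-\widehat A\beta$ is an average of independent, bounded, centered terms, plus Laplace terms of order $L/n$. Uniformly over the shrinking neighborhood of $\theta$,
\[
n\operatorname{Cov}(e)\to\Sigma,\qquad\E|e|^4=O(n^{-2}),\qquad\Pr(|\widehat A-A|>\zeta)=O(n^{-2})\quad\text{for each }\zeta>0.
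\]
Because $\gamma<1$, the matrix $\Sigma$ is positive definite on vectors that sum to zero.

Suppose that $A$ has rank two. Let $\widehat\Sigma$ be $\Sigma$ evaluated at the least-squares estimate of $\beta$, and set
\[
\widehat G=(\widehat A^\top\widehat\Sigma^+\widehat A)^{-1}\widehat A^\top\widehat\Sigma^+,\qquad\widehat\beta=\widehat G\bar D,\qquad\widehat\pi=\widehat\beta_1/(\widehat\beta_0+\widehat\beta_1).
\]
Truncate $\widehat\pi$ to $[0,1]$, and set it to zero when it is undefined. Then $\widehat\beta-\beta=\widehat Ge$. Outside an event of probability $O(n^{-2})$, both $\widehat G$ and $\widehat\beta$ lie within any prescribed distance of their limits. On that event, $|\widehat\pi-\pi|\le1$. The mean value theorem and the Gauss--Markov theorem now give, uniformly over the neighborhood,
\begin{equation}\label{eq:GLS}
n\E(\widehat\pi-\pi)^2\to\min\{s_\nu(u):\partial_\pi\E u(Y)=1,\ \partial_\gamma\E u(Y)=0\}.
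\end{equation}
This estimator uses no knowledge of $\pi$ or $\gamma$.

\section{Derivations for the Optimal Designs}

\subsection{Proof of Theorem 2}

Code both traits and answers as $\pm1$. The four cards are yes, no, truth, and reverse. Put
\[
\phi=\nu(\text{truth})-\nu(\text{reverse}),\qquad\psi=\nu(\text{yes})-\nu(\text{no}),\qquad\alpha=\nu(\text{truth})+\nu(\text{reverse})\ge|\phi| .
\]
The mean intended answers of the two trait types are $\psi\pm\phi$. Privacy is therefore equivalent to $|\phi|/a+|\psi|\le1$. Also,
\[
\E Y=\gamma(\psi+\phi m),\qquad\E\,\V(Y\mid C)=4\gamma^2(U^2+\sigma^2\alpha).
\]
Every $u$ is affine in $Y$. In the direction $t=(1,2\gamma x)$ for $(\pi,\gamma)$, it follows that
\[
t^\top J_\nu t=\frac{\{\phi(1+xm)+x\psi\}^2}{U^2+\sigma^2\alpha}\le\frac{\{\phi(1+xm)+x\psi\}^2}{U^2+\sigma^2|\phi|}.
\]
The right side is convex on each of the triangles with vertices $(\phi,\psi)=(0,1)$, $(0,-1)$, and $(\pm a,0)$. It is maximized at a vertex, so
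\[
t^\top J_\nu t\le\max\{(1+xm)^2/V_2,\ x^2/U^2\}.
\]
For known $\gamma$, take $x=0$. For unknown $\gamma$, take $x=U/(\sqrt{V_2}+|m|U)$. Since $m<0$, both terms then equal $1/V_2^{\rm un}$. Theorem 1(a) and Appendix A.3 give the lower bounds.

For attainment, let the main and check groups have sizes $n_1$ and $n_2$. Put $\widehat\phi=N_{\rm truth}/n_1\to a$ and $\widehat\psi=(N_{\rm yes}-N_{\rm no})/n_1\to0$. Before truncation, Equation (\ref{eq:est}) satisfies
\[
\widehat\pi-\pi=\frac{\{\bar Y-\gamma(\widehat\psi+m\widehat\phi)\}-(\widehat\gamma-\gamma)(\widehat\psi+m\widehat\phi)}{2\widehat\gamma\widehat\phi}.
\]
The term in braces has variance $\{4\gamma^2(U^2+\sigma^2a)+o(1)\}/n_1$. It is independent of $\widehat\gamma$, whose variance is $4\gamma^2U^2/n_2$. The truncation argument of Appendix A.3 gives mean squared error $V_2/n_1+m^2U^2/n_2+o(1/n)$. The second term is absent when $\gamma$ is known. The stated allocation makes the sum equal to $V_2^{\rm un}/n+o(1/n)$. \qed

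\subsection{The Extremal Property of the Geometric Cards}

For a binary trait, put $Q=(1-\pi)Q_0+\pi Q_1$, $r=\gamma\sigma^2$, and
\[
\mathcal M_\nu(u)=2\int u\,d(Q_1-Q_0)-\delta\int u^2\,dQ-r\,\E\{u(C(1))-u(C(0))\}^2 .
\]

\begin{lemma}
For every private $\nu$ on a countable option set and every $u\in L^2(Q)$, we have $\mathcal M_\nu(u)\le1/(\gamma V_\infty)$. Equality holds for the unclipped geometric cards and a bounded function $u^*$.
\end{lemma}

\emph{Step 1: Reduction to an energy.} By privacy, the measures $P_z=(Q_z-\rho Q_{1-z})/(1-\rho^2)$ are nonnegative. Each has mass $1/(1+\rho)$, and
\[
Q_0=P_0+\rho P_1,\qquad Q_1=P_1+\rho P_0,\qquad Q=\alpha_0P_0+\alpha_1P_1 .
\]
Put $V_0=\sigma^2+\omega=\alpha_0\alpha_1/(1-\rho)^2$, $u_-=-(1-\rho)/(\delta\alpha_0)$, and $u_+=(1-\rho)/(\delta\alpha_1)$. Since $\alpha_0+\alpha_1=1+\rho$, we have $u_+-u_-=1/(a\delta V_0)$. Substitute $u=u_-+(u_+-u_-)v$ and complete the squares:
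\begin{equation}\label{eq:energy}
\mathcal M_\nu(u)=\frac1{\delta V_0}-\frac{\mathcal E(v)}{(a\delta V_0)^2},
\end{equation}
where
\[
\mathcal E(v)=\delta\alpha_0\int v^2\,dP_0+\delta\alpha_1\int(1-v)^2\,dP_1+r\,\E\{v(C(1))-v(C(0))\}^2 .
\]
Clipping $v$ to $[0,1]$ does not increase $\mathcal E$, so we may assume that $0\le v\le1$.

Define
\[
g_j=\frac{r(1-t_j)}{t_j},\qquad\tilde g_j=t_jg_j,\qquad\kappa=\Big(\frac1{g_0}+\frac1r+\frac1{g_1}\Big)^{-1},\qquad\bar\kappa=\frac\kappa{1+\rho}.
\]
Then $1/\tilde g_j=1/g_j+1/r$, and Equation (\ref{eq:root}) reads $g_j-\rho\tilde g_j=\delta\alpha_j$. We will show that $\mathcal E(v)\ge a\kappa=(1-\rho)\bar\kappa$. We repeatedly use the following fact for positive weights $w_j$:
\begin{equation}\label{eq:series}
\min\Big\{\sum_jw_jx_j^2:\sum_jx_j=x\Big\}=\frac{x^2}{\sum_j1/w_j},
\end{equation}
with the minimum attained when $x_j$ is proportional to $1/w_j$.

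\emph{Step 2: Two potentials.} For $x\in[0,1]$, set
\begin{align*}
f_L(x)&=g_0x^2-\rho\bar\kappa,& h_L(x)&=\bar\kappa-\tilde g_0x^2,\\
f_R(x)&=\bar\kappa-\tilde g_1(1-x)^2,& h_R(x)&=g_1(1-x)^2-\rho\bar\kappa .
\end{align*}
These satisfy $f_L+\rho h_L=\delta\alpha_0x^2$ and $h_R+\rho f_R=\delta\alpha_1(1-x)^2$. Put $x_-=\kappa/g_0$ and $x_+=1-\kappa/g_1$, so that $x_+-x_-=\kappa/r>0$. By (\ref{eq:series}),
\begin{align*}
\Phi&:=f_L-f_R=g_0x^2+\tilde g_1(1-x)^2-\kappa=(g_0+\tilde g_1)(x-x_-)^2,\\
\Psi&:=h_R-h_L=\tilde g_0x^2+g_1(1-x)^2-\kappa=(\tilde g_0+g_1)(x-x_+)^2 .
\end{align*}
Choose $x_*\in(x_-,x_+)$ with $\Phi(x_*)=\Psi(x_*)$. Let $(f,h)$ equal $(f_L,h_L)$ on $[0,x_*]$ and $(f_R,h_R)$ on $(x_*,1]$. We claim that
\begin{equation}\label{eq:vertex}
f+\rho h\le\delta\alpha_0x^2,\qquad h+\rho f\le\delta\alpha_1(1-x)^2\qquad\text{on }[0,1].
\end{equation}
On $[0,x_*]$, the first inequality is an equality, and the second is equivalent to $\rho\Phi\le\Psi$. On $[x_-,x_*]$ this holds because $\Phi$ increases and $\Psi$ decreases to their common value. On $[0,x_-]$, the function $\sqrt\Psi-\sqrt{\rho\Phi}$ is affine. It is nonnegative at $x_-$, and also at $0$, because
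\[
\Psi(0)-\rho\Phi(0)=g_1-\kappa-\rho(\tilde g_1-\kappa)\ge(1-\rho)(g_1-\kappa)>0 .
\]
The argument on $(x_*,1]$ is the mirror image, with indices $0$ and $1$ exchanged.

\emph{Step 3: An inequality for each card.} We claim that for all $x,w\in[0,1]$,
\begin{equation}\label{eq:edge}
f(x)+h(w)+r(w-x)^2\ge(1-\rho)\bar\kappa .
\end{equation}
There are four cases.
\begin{itemize}
\item If $x,w\le x_*$, the claim is $g_0x^2+r(w-x)^2\ge\tilde g_0w^2$. This follows from (\ref{eq:series}), with equality when $x=t_0w$.
\item If $x,w>x_*$, the claim is $g_1(1-w)^2+r(w-x)^2\ge\tilde g_1(1-x)^2$. This follows likewise, with equality when $1-w=t_1(1-x)$.
\item If $x\le x_*<w$, the claim is $g_0x^2+r(w-x)^2+g_1(1-w)^2\ge\kappa$. This also follows from (\ref{eq:series}), with equality at $(x,w)=(x_-,x_+)$.
\item If $w\le x_*<x$, the left side of (\ref{eq:edge}) is at least $2\bar\kappa-\chi(x_*)$, where $\chi(x)=\tilde g_0x^2+\tilde g_1(1-x)^2$. Since $\chi\le\kappa+\min(\Phi,\Psi)$, we have $\chi(x_\pm)\le\kappa$. Convexity gives $\chi(x_*)\le\kappa$, and $2\bar\kappa-\kappa=(1-\rho)\bar\kappa$.
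\end{itemize}
Applying (\ref{eq:vertex}), the identities for $Q_0$ and $Q_1$, and then (\ref{eq:edge}), we obtain
\[
\mathcal E(v)\ge\E\big[f(v(C(0)))+h(v(C(1)))+r\{v(C(1))-v(C(0))\}^2\big]\ge a\kappa .
\]

\emph{Step 4: Equality.} For the unclipped geometric cards, $P_0$ is supported on $y\le0$ and $P_1$ on $y\ge1$. Take $v(y)=x_-t_0^{|y|}$ for $y\le0$ and $v(y)=1-(1-x_+)t_1^{y-1}$ for $y\ge1$. The inequalities in (\ref{eq:vertex}) are then equalities on the respective supports. Every card $(C(0),C(1))=(j,j+1)$ falls in one of the three equality cases of Step 3. Hence $\mathcal E(v)=a\kappa$.

\emph{Step 5: The value.} Equation (\ref{eq:root}) gives
\[
\frac1{g_j}=\frac{1-\rho t_j}{\delta\alpha_j}=\frac{1-\rho}{\delta\alpha_j}+\frac{\rho t_j}{r(1-\rho t_j)} .
\]
Summing over $j$ and adding $1/r$ yields $1/\kappa=1/(a\delta V_0)+1/(r\Gamma)$. By (\ref{eq:energy}), the maximum of $\mathcal M$ is
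\[
\frac1{\delta V_0}\Big(1-\frac\kappa{a\delta V_0}\Big)=\frac1{\delta V_0+r\Gamma/a}=\frac1{\gamma V_\infty}.\qquad\qed
\]

\subsection{Proof of Theorem 3}

Adding a constant to $u$ changes neither $b_\nu$ nor $s_\nu$. Under Assumption 3, we may therefore assume that $\sum_yu(y)=0$. Then $\E u(Y)=\gamma\int u\,dQ$, and conditioning on the card gives
\begin{equation}\label{eq:s}
s_\nu(u)=\gamma\delta\int u^2\,dQ+\gamma^2\sigma^2\,\E\{u(C(1))-u(C(0))\}^2+\frac\delta k\sum_yu(y)^2 .
\end{equation}
Under flagged inattention, normalize $u(\perp)=0$ instead. The same formulas hold without the last term. In both cases, Lemma 1 gives
\[
2\partial_\pi\E u(Y)-s_\nu(u)\le\gamma\mathcal M_\nu(u)\le1/V_\infty .
\]
The function $V_\infty$ is continuous, so Theorem 1(a) and Appendix A.3 prove the lower bound, even for known $\gamma$.

For attainment it suffices to treat Assumption 3 with unknown $\gamma$. The function $u^*$ maximizes $\mathcal M$ for the unclipped geometric cards. Optimality against adding constants shows that $\int u^*dQ=0$. Optimality against rescaling shows that $\int u^*d(Q_1-Q_0)$ and the sum of the two quadratic terms in $\mathcal M(u^*)$ both equal $1/(\gamma V_\infty)$.

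Clipping the cards preserves privacy. Restrict $u^*$ to $\{1-M,\dots,M\}$ and center it under the clipped $Q$. Give all decoys the common value that makes $\sum_yu(y)=0$. Then $\partial_\gamma\E u(Y)=0$, and the last term of (\ref{eq:s}) vanishes as $k\to\infty$. Letting $M\to\infty$ afterwards, bounded convergence shows that $\partial_\pi\E u(Y)$ and $s_\nu(u)$ both tend to $1/V_\infty$.

The columns of $A$ are $Q_0$ and $Q_1$ minus the uniform vector. They are linearly independent, because both $Q_z$ vanish on a decoy and $Q_0\ne Q_1$. Equation (\ref{eq:GLS}) now gives estimators whose limiting risks approach $V_\infty$.

Finally, $\Gamma$ decreases in each $t_j$ and equals $a$ at $t_0=t_1=1$. Thus $V_\infty\ge\delta V_0/\gamma+\sigma^2=(\sigma^2+\delta\omega)/\gamma$. For the other bound, the geometric offset has variance $2\omega$. Taking $u(y)=(y-\pi)/(\sigma^2+2\delta\omega)$ in Lemma 1 gives $1/(\sigma^2+2\delta\omega)\le1/(\gamma V_\infty)$. \qed

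\subsection{The Remaining Entries of Table 1}

For Row 1, let each respondent have one attention state for both questions. After recoding, the crosswise answer $Y$ and the anchor answer $Y'$ take values $\pm1$, with $\E Y=\gamma am$, $\E Y'=\gamma a$, and $\E YY'=\gamma a^2m$. The corrected estimator is $(1+\bar Y/\bar Y')/2$. By the delta method, its scaled variance is $(1+m^2-2\gamma a^2m^2)/(4\gamma^2a^2)$.

For Row 6, take $u(\text{yes})=(1-am)/2$, $u(\text{no})=-(1+am)/2$, and $u=am/2$ on both decoys. Then $\partial_\pi\E u(Y)=\gamma a$ and $\partial_\gamma\E u(Y)=0$. Equations (\ref{eq:GLS}) and (\ref{eq:s}) bound the scaled variance by the tabulated value,
\[
\frac{\delta V_0}{\gamma}+\frac{\sigma^2}a+\frac{\delta(1+2a^2m^2)}{8\gamma^2a^2}.
\]

\section{Derivations for the Extensions}

\subsection{Proof of Theorem 4}

\emph{Lower bound.} Random picks can be simulated from flagged data, so it suffices to treat flagged inattention. As in the score attack of Cai, Wang, and Zhang (2023), we sum correlations with individual scores. Here we control them through the randomness of attention.

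Let $F$ be $t^\top$ times the observed score, and put $\xi_i=\nabla_\theta\log\mu_\theta(Z_i)$ and $b_i=\E[F\xi_i]$. Then $t^\top I_nt=2\sum_it^\top b_i-\V(F)$. With $G=(W,Y^*)$, define
\[
\bar F=\E[F\mid G],\qquad D_i=\E[F\mid G,T_i=1]-\E[F\mid G,T_i=0].
\]
Given $G$, the $T_i$ are independent Bernoulli variables. Bessel's inequality therefore gives $\V(F\mid G)\ge\gamma\delta\sum_iD_i^2$. Given $G$, the statistic $F$ is also independent of the traits, so $b_i=\E[\bar F\xi_i]$. The $\xi_i$ are independent with covariance $I_0$, and Bessel's inequality applies again. Together,
\begin{equation}\label{eq:bessel}
\V(F)\ge\sum_ib_i^\top I_0^{-1}b_i+\gamma\delta\sum_i\E D_i^2 .
\end{equation}

Next, $\bar F=\E[F\mid G,T_i=0]+\gamma D_i$. The first term is a function of $(W,Y^*_{-i})$, which is independent of $Z_i$ because the design is non-adaptive. Hence $b_i=\gamma\E[D_i\xi_i]$.

Let $K_i$ be the covariance of $\E[\xi_i\mid G]$. This is the Fisher information of the channel from $Z_i$ to $G$, when the other traits are drawn from the fixed distribution $\mu_\theta$. That channel is $\varepsilon$-locally private by weak protection. So is a public mixture of these channels, and thus $K=n^{-1}\sum_iK_i\in\mathcal K$.

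Since $D_i$ is a function of $G$, completing squares gives, for every vector $x$,
\[
2x^\top b_i-\gamma\delta\,\E D_i^2\le\frac\gamma\delta\,x^\top K_ix,\qquad
2(t-x)^\top b_i-b_i^\top I_0^{-1}b_i\le(t-x)^\top I_0(t-x).
\]
Sum these over $i$ and use (\ref{eq:bessel}):
\[
t^\top I_nt/n\le(t-x)^\top I_0(t-x)+(\gamma/\delta)\,x^\top Kx .
\]
Taking $x=t$ shows that $K$ is nonsingular. Minimizing over $x$ gives $I_n/n\preceq\{I_0^{-1}+(\delta/\gamma)K^{-1}\}^{-1}$. This proves (\ref{eq:weak}) and the lower bound on $V^*$.

\emph{Upper bound.} It suffices to consider channels with finitely many outputs (Kairouz, Oh, and Viswanath 2016). Indeed, the likelihood vector of each output lies in the convex cone spanned by $\{\rho,1\}^{\Z}$. Splitting outputs along these generators cannot reduce information, and outputs with proportional likelihoods can then be merged without loss.

Let $(Q_z)$ be such a channel, with information $K$ and output distribution $Q=\sum_z\mu_\theta(z)Q_z$. Privacy gives $Q_z\ge\rho Q$. We may thus write $Q_z=\rho Q+(1-\rho)\tilde Q_z$, a decomposition of the kind used by Balle et al.\ (2019). The $\tilde Q_z$ also average to $Q$.

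Build $\nu$ as follows. With probability $\rho$, deal a constant card whose value is drawn from $Q$. Otherwise draw $c(z)$ from $\tilde Q_z$, independently for each $z$. This $\nu$ realizes the channel, so it is private.

Let $u$ be $t^\top$ times the score of the channel, with $u(\perp)=0$. Then $t^\top b_\nu(u)=\gamma\,t^\top Kt$. Constant cards contribute no variance to $u(Y^*)$, so
\[
s_\nu(u)=\gamma\delta\,\E u(Y^*)^2+\gamma^2\,\E\,\V\{u(Y^*)\mid C\}\le\gamma\{\delta+\gamma(1-\rho)\}\,t^\top Kt=\gamma(1-\gamma\rho)\,t^\top Kt .
\]
Optimizing over multiples of $u$ gives $J_\nu\succeq\gamma K/(1-\gamma\rho)$. Theorem 1(b) completes the proof. \qed

\subsection{Proof of Theorem 5}

Take $F$ as in (\ref{eq:score}), and now put $G=(W,C_1,\dots,C_n)$ and $H_i=(W,Y^*_{-i})$. Let $\nu_i$ be the distribution of $C_i$ given $H_i$. The pair $(C_i,H_i)$ is independent of $Z_i$, so for every measurable set $S$,
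\[
\Pr(Y_i^*=y,\ H_i\in S\mid Z_i=z)=\E\big[\mathbf 1\{H_i\in S\}\,\nu_i\{c:c(z)=y\}\big].
\]
By weak protection, $\nu_i$ is therefore almost surely private.

Define $u_i(y)$ by setting the $i$th recorded answer to $y$ and averaging $F$ over the other respondents' attention and random picks, with their intended answers held fixed. This function is determined by $H_i$, and $u_i(Y_i)=\E[F\mid G,Z_{-i},Y_i]$. It follows that
\[
\E[F\ell_i]=\E\,b_{\nu_i}(u_i),\qquad\E\,s_{\nu_i}(u_i)=\E\,\V\{u_i(Y_i)\mid G,Z_{-i}\}.
\]

Given $G$, the pairs $(Z_j,Y_j)$ are independent. Let $F=\sum_SF_S$ be the conditional Hoeffding decomposition in the $Y_j$, indexed by sets $S$ of respondents (Efron and Stein 1981). Then
\[
u_i(Y_i)-\E[u_i(Y_i)\mid G,Z_{-i}]=\sum_{S\ni i}\E[F_S\mid G,Z_{-i},Y_i].
\]
The summands are orthogonal. Each is obtained from $F_S$ by replacing $Y_j$ with its conditional average given $Z_j$, for every $j\in S\setminus\{i\}$. On centered functions, each such averaging operator has norm at most $\tau$, and the norms multiply under tensor products. Hence
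\[
\sum_i\E\,s_{\nu_i}(u_i)\le\sum_{S\ne\emptyset}|S|\,\tau^{2(|S|-1)}\,\E F_S^2\le\V(F),
\]
because $j\,2^{-(j-1)}\le1$ for every integer $j\ge1$. The proof of Theorem 1(a) now concludes as before.

For two options, direct calculation gives $\tau^2=4\gamma^2\sigma^2/(1-\gamma^2+4\gamma^2\sigma^2)$. In any format, the numerator in the definition of $\tau^2$ is $\gamma^2\V\{u(c(Z))\}$ and the denominator is at least $\gamma\V\{u(c(Z))\}$, so $\tau^2\le\gamma$. The strict inequalities in the theorem thus ensure that $\tau^2\le1/2$ near $\theta$, and the lower bounds of Appendices B.1 and B.3 carry over. The designs that attain them are non-adaptive and fully protecting, and hence weakly protecting. \qed

\end{document}
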